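\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm{r}}
\newcommand{\wht}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Conformally K\"ahler quasi-Einstein metrics]{Local classification of conformally K\"ahler quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a locally irreducible K\"ahler metric in real dimension at least six, and suppose that $(g/\tau^2,f)$ is a nontrivial quasi-Einstein pair whose two Einstein constants are not both zero. We prove that $\tau$ and $f$ are locally functions of one special K\"ahler-Ricci potential. Hence $g$ is of Calabi type over a K\"ahler-Einstein manifold, and all solutions come from one system of ordinary differential equations. This removes the Killing hypothesis and the functional dependence hypothesis from a theorem of Maschler. No compactness, completeness or symmetry is assumed. The condition on the constants is automatic for complete quasi-Einstein metrics, and cannot be dropped in general. The bound on the dimension is also sharp. In dimension four we classify the solutions in which $\tau$ is a Killing potential, and find exactly one further family.
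\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $\wht g$ and a positive function $f$ on a connected manifold $M$ form a \emph{quasi-Einstein pair} \cite{csw} if
\begin{equation}\label{qe}
\wht\ri-(a/f)\wht\nabla df=\lambda\wht g
\end{equation}
for constants $\lambda$ and $0<a<\infty$, where $\wht\ri$ is the Ricci tensor of $\wht g$. The pair is \emph{nontrivial} if $f$ is nonconstant. Kim and Kim \cite{kk} showed that
\begin{equation}\label{mu}
\mu=f\wht\Delta f+(a-1)|df|^2_{\wht g}+\lambda f^2
\end{equation}
is then constant. For an integer $a$, these equations say that the warped product of $\wht g$ with an $a$-dimensional fiber of Einstein constant $\mu$ has Einstein constant $\lambda$.

By the work of Case, Shu and Wei \cite{csw}, a nontrivial quasi-Einstein metric can be K\"ahler only if it is a local product. It can, however, be conformal to an irreducible K\"ahler metric $g$, say $\wht g=g/\tau^2$. Maschler \cite[Theorem A]{m1} classified such metrics in dimension at least six under two hypotheses:
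\begin{itemize}
\item[(K)] $\tau$ is a Killing potential, that is, $J\nabla\tau$ is a Killing field of $g$;
\item[(D)] $f$ and $\tau$ are functionally dependent, that is, $df\wedge d\tau=0$.
\end{itemize}
His conclusion is that $(g,\tau)$ is an \emph{SKR pair}, in the sense of Derdzinski and Maschler \cite{dm}. This term refers to a K\"ahler metric with a nonconstant Killing potential $z$ such that, where $dz\ne0$, all nonzero vectors orthogonal to $\nabla z$ and $J\nabla z$ are eigenvectors of $\nabla dz$ and of the Ricci tensor $\ri$. Batat, Hall, Jizany and Murphy \cite{bhjm} later proved that the compact examples of L\"u, Page and Pope \cite{lpp} are conformally K\"ahler.

Our purpose is to dispense with both (K) and (D). We call $g$ \emph{locally irreducible} if no nonempty open set is a product of K\"ahler manifolds of positive dimension.

\begin{Main}\label{A}
Let $g$ be a locally irreducible K\"ahler metric on a connected manifold $M$ of real dimension $n\ge6$. Let $\tau$ be any positive smooth function, and suppose that $(g/\tau^2,f)$ is a nontrivial quasi-Einstein pair with $(\lambda,\mu)\ne(0,0)$. Then $df\wedge d\tau=0$ on $M$. Near each point of a dense open set there is a function $z>0$ such that:
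\begin{itemize}
\item[(i)] $(g,z)$ is an SKR pair;
\item[(ii)] $g=z\,g_0+dz^2/Q+Q\,\theta^2$, where $g_0$ is a K\"ahler-Einstein metric and $d\theta$ is its K\"ahler form;
\item[(iii)] $Q$, $\tau$ and $f$ are functions of $z$ that solve the system \eqref{ode}--\eqref{constraint}.
\end{itemize}
Conversely, every solution of that system with $Q>0$ defines a quasi-Einstein pair. For each $a>0$ and each even $n\ge4$ there are solutions in which $\tau$ is not a Killing potential and $f$ is not affine in $1/\tau$.
\end{Main}

Thus (D) follows from the equation, while (K) is a real restriction. Zeros of $\tau$ or $f$ can be accommodated by applying the theorem to the components of $\{\tau f\neq0\}$. The theorem has the following global consequence.

\begin{Main}\label{B}
If $g/\tau^2$ is complete, Theorem \ref{A} holds with no assumption on $\lambda$ and $\mu$. Moreover, $z$ extends to the universal cover of $M$, and forms an SKR pair with $g$ there.
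\end{Main}

Without completeness, Theorem \ref{A} is false for $\lambda=\mu=0$ in every even dimension $n\ge6$ (Appendix \ref{zero}). It is also false for $n=4$, even under (K). The next result identifies all the exceptions that satisfy (K).

\begin{Main}\label{C}
Let $g$ be a locally irreducible K\"ahler metric in real dimension four, $\tau>0$ a Killing potential, and $(g/\tau^2,f)$ a nontrivial quasi-Einstein pair. Then either the conclusions of Theorem \ref{A} hold, or, near each point of a dense open set and after rescaling $f$, we have $\tau=1/(\xi+\eta)$, $f=|\xi\eta|$ and
\begin{equation}\label{klemm}
\begin{split}
\frac g{\tau^2}={}&(\xi^2-\eta^2)\Big(\frac{d\xi^2}{\xi^2\cX}+\frac{d\eta^2}{\eta^2\cY}\Big)\\
&+\frac{\xi^2\cX(d\theta_1+\eta^2d\theta_2)^2+\eta^2\cY(d\theta_1+\xi^2d\theta_2)^2}{\xi^2-\eta^2}.
\end{split}
\end{equation}
Here $\xi>|\eta|>0$, and the positive functions $\cX(\xi)$, $\cY(\eta)$ satisfy, for a constant $\kappa$,
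\begin{equation}\label{XY}
\begin{aligned}
\xi\cX'+(a+1)\cX&=\kappa-\lambda\xi^2-\mu\xi^{-2},\\
\eta\cY'+(a+1)\cY&=-\kappa+\lambda\eta^2+\mu\eta^{-2}.
\end{aligned}
\end{equation}
Conversely, all such data give a K\"ahler metric $g$, a Killing potential $\tau$ and a quasi-Einstein pair. The metric $g$ is locally irreducible unless $\xi^2\cX$ and $-\eta^2\cY$ are given by one and the same polynomial.
\end{Main}

The family \eqref{klemm} is known for integer $a$: the corresponding warped products are Riemannian versions of the rotating solutions of Klemm \cite{kl}. What Theorem \ref{C} adds is their characterization. We do not classify the reducible case, the case $\lambda=\mu=0$, or the four-dimensional case in which neither (K) nor (D) holds.

The analogous problem for gradient Ricci solitons was studied under (D) in \cite{m2}. We take from that paper the idea of replacing $\tau$ by a Killing potential that is a function of it; see also \cite{dp}. For four-dimensional solitons with torus symmetry, Tran \cite{tr} studied the case where (D) fails, and showed that the level sets of the potential form a pencil of lines in the moment plane. The same picture appears in Lemma \ref{pot}, although here the symmetry must first be derived.

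The proof of Theorem \ref{A} is organized as follows. Section \ref{rh} rewrites \eqref{qe} in terms of $g$, and Section \ref{dep} shows that (D) leads to an SKR pair. Section \ref{indep} shows that if (D) fails, then $g$ has two commuting Killing potentials. The inner products of their gradients satisfy a linear system and two quadratic equations, which are derived in Section \ref{de}. In Sections \ref{special} and \ref{general} we prove that these equations are incompatible. The main step uses the linear system to continue a local solution far outside the region where it defines a metric, and tests the quadratic equations on its leading term at infinity.

\section{Quasi-Einstein metrics and a Ricci-Hessian equation}\label{rh}

Throughout, $g=\langle\cdot,\cdot\rangle$ is K\"ahler, $n=2m\ge4$, and $(g/\tau^2,f)$ is a nontrivial quasi-Einstein pair.

All of these data are real-analytic. Indeed, $\wht g$ and $f$ are analytic in harmonic coordinates \cite{hpw}. If $\omega$ is the K\"ahler form of $g$, then $\tau^{-3}\omega$ is a conformal Killing form of $\wht g$. It is analytic because the conformal Killing equation is of finite type \cite{se}. Its $\wht g$-norm is a constant multiple of $1/\tau$, so $\tau$, $g$ and $J$ are analytic too. We shall therefore shrink open sets freely, and we work where $df\ne0$.

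Put
\[
\nu=m-1,\qquad \ell=m-2,\qquad \alpha=\frac a{2\nu},\qquad c=\alpha(\alpha+1)>0,
\]
\[
u=\log f,\qquad y=\log\tau-\alpha u,\qquad \sigma=f\tau,\qquad L=\Delta-2\nu\langle\nabla y,\nabla\,\cdot\,\rangle .
\]
Thus $\tau=e^{y+\alpha u}$ and $\sigma=e^{y+(\alpha+1)u}$. The metric $e^{-2y}g$ is the usual Einstein frame metric of Kaluza-Klein reduction. By the conformal change formulas, \eqref{qe} and \eqref{mu} are equivalent to the existence of a function $\gamma$ with
\begin{gather}
\ri+2\nu\,\Xi=\gamma g,\qquad\text{where }\ \Xi=\nabla dy+dy\otimes dy-c\,du\otimes du,\label{E1}\\
Lu=\delta,\qquad Ly=\varepsilon-\gamma.\label{E2}
\end{gather}
Here $\delta=\mu\sigma^{-2}-\lambda\tau^{-2}$ and $\varepsilon=\lambda\tau^{-2}-\alpha\delta$. As functions of $(u,y)$ they satisfy
\begin{equation}\label{src}
\delta_y=-2\delta,\quad \varepsilon_y=-2\varepsilon,\quad \delta_u=-2(2\alpha+1)\delta-2\varepsilon,\quad \varepsilon_u=2c\delta .
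\end{equation}
The assumption $(\lambda,\mu)\neq(0,0)$ means that $\delta\not\equiv0$.

Indices $i,j,k$ refer to a unitary frame of $T^{1,0}M$, with summation over repeated indices. A real function $z$ is a Killing potential exactly when $z_{ij}=0$. Since the curvature has type $(1,1)$, two covariant derivatives in $(1,0)$ directions commute. Set
\[
F=\nabla du+du\otimes dy+dy\otimes du .
\]

\begin{Lemma}\label{basic}
There is a complex-valued function $B$ such that
\begin{equation}\label{20}
\Xi_{ij}=0,\qquad F_{ij}=2Bu_iu_j,\qquad \p B\wedge\p u=0 .
\end{equation}
For every $V\in T^{1,0}M$ we have, as an identity of $(2,0)$-forms,
\begin{equation}\label{cod}
\p\gamma\wedge g(\cdot,\bar V)+2\nu\big(\p y\wedge\Xi(\cdot,\bar V)-c\,\p u\wedge F(\cdot,\bar V)\big)=0 .
\end{equation}
If moreover $Vu=0$, then
\begin{equation}\label{ric}
2Bu_ju_{V\bar j}+\ell\,u_jy_{V\bar j}-m\,y_ju_{V\bar j}+\big(\tfrac12\delta+2\nu\,u_jy_{\bar j}\big)Vy=0 .
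\end{equation}
\end{Lemma}

\begin{proof}
The $(2,0)$ part of \eqref{E1} is $y_{ij}=cu_iu_j-y_iy_j$. As $y_{jik}$ is symmetric in $i,k$, so is $u_iF_{jk}$. Hence $F_{jk}$ is a multiple of $u_ju_k$. The symmetry of $u_{jik}$ then gives that of $u_iB_k$. This proves \eqref{20}.

Up to terms symmetric in $i,k$, we have $\nabla_k\Xi_{i\bar j}=y_i\Xi_{k\bar j}-cu_iF_{k\bar j}$. Since the Ricci form is closed, $\nabla_k\ri_{i\bar j}$ is symmetric in $i,k$. This gives \eqref{cod}.

Finally, contract the Ricci identity $\nabla_{\bar j}u_{jk}=\frac12(\Delta u)_k+\ri_{k\bar j}u_j$ with $V$. Substitute \eqref{20}, \eqref{E1} and $\Delta u=2\nu(u_jy_{\bar j}+y_ju_{\bar j})+\delta$. The result is \eqref{ric}.
\end{proof}

With $\beta=2B+2\alpha+1$, Equation \eqref{20} gives
\begin{equation}\label{beta}
\tau_{ij}=\alpha\beta\tau\,u_iu_j,\qquad \sigma_{ij}=(\alpha+1)\beta\sigma\,u_iu_j .
\end{equation}
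So (K) is the special case $\beta=0$.

Suppose that $z$ is a Killing potential and that $J\nabla z$ annihilates $u$ and $y$. Differentiating $\langle J\nabla z,\nabla y\rangle=0$ gives the first of the identities
\begin{equation}\label{mom}
\begin{aligned}
\nabla dz(\nabla y,\cdot)&=\Xi(\nabla z,\cdot),\\
d(Lz)&=-2\gamma\,dz+2\nu\big(\langle dy,dz\rangle\,dy-c\langle du,dz\rangle\,du\big).
\end{aligned}
\end{equation}
The second follows from the first, \eqref{E1}, and the identity $d\Delta z=-2\ri(\nabla z,\cdot)$.

\section{Relation to SKR pairs}\label{dep}

\begin{Proposition}\label{skr}
Let $m\ge2$ and $df\wedge d\tau=0$. Assume that $(\lambda,\mu)\ne(0,0)$, or that $\tau$ is a Killing potential. Then near each point of a dense open set there is an SKR pair $(g,z)$ such that $u$, $y$, $\gamma$, $Q=|dz|^2$ and $\Delta z$ are functions of $z$.
\end{Proposition}

\begin{proof}
Write $y=y(u)$. By \eqref{20}, $y_uu_{ij}=(c-y_u^2-y_{uu})u_iu_j$, and $y_u\not\equiv0$ because $c\neq0$. Hence $u_{ij}$ is a real function of $u$ times $u_iu_j$. Solving a linear equation, we obtain a Killing potential $z=z(u)$ with $dz\ne0$.

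Let primes denote $d/dz$. Then $y''+y'^2=cu'^2$ and $\Xi=y'\nabla dz$. By \eqref{mom}, $Lz$ is a function of $z$. Together with \eqref{E2}, we obtain
\begin{equation}\label{three}
\begin{gathered}
(Lz)'=-2\gamma-2\nu y''Q,\\
u'Lz+u''Q=\delta,\qquad y'Lz+y''Q=\varepsilon-\gamma .
\end{gathered}
\end{equation}
So $u''Q$ and $\ell y''Q$ are functions of $z$.

Suppose that $u''\equiv0$ and $\ell y''\equiv0$. Under (K) this is impossible, since $\tau$ and $\sigma$ are then affine in $z$ and $u=\log(\sigma/\tau)$. Otherwise take $z=u$. Equations \eqref{three} and \eqref{src} give $(2\alpha+1+2y')\delta=0$. Thus $y'=-\alpha-\frac12$, which contradicts $y''+y'^2=c$.

Therefore $Q$, $\gamma$ and $\Delta z$ are functions of $z$. Also $y''\not\equiv0$, since $y''\equiv0$ implies $u''\equiv0$. As $dQ=Q'dz$, the Hessian of $z$ preserves $\mathrm{span}(\nabla z,J\nabla z)$ and its orthogonal complement. The exterior derivative of \eqref{E1}, viewed as an equation of $2$-forms, is
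\[
dz\wedge\big(2\nu y''\,\nabla dz(J\cdot,\cdot)-\gamma'\omega\big)=0 .
\]
Hence $\nabla dz$ is a multiple of $g$ on that complement. By \eqref{E1}, so is $\ri$.
\end{proof}

\section{Independent functions and Killing potentials}\label{indep}

We now suppose that $du\wedge dy\ne0$, and write
\[
N=|du|^2,\qquad P=\langle du,dy\rangle,\qquad R=|dy|^2,\qquad G=R-2BP+cN .
\]

\begin{Lemma}\label{pot}
Let $m\geq 2$, and assume that $B$ is a real function of $u$. Put $E=F-2B\,du\otimes du$.
\begin{itemize}
\item[(a)] If $\phi''+2B\phi'+c\phi=0$, then $z=e^y\phi(u)$ is a Killing potential, and $\nabla dz=z\,\Xi+z_uE$.
\item[(b)] Where $\langle J\nabla u,\nabla y\rangle\ne0$, the tensor $E$ is a multiple of $g$.
\item[(c)] If $\langle J\nabla u,\nabla y\rangle\equiv0$, then $[\nabla u,\nabla y]=G\nabla u$. Moreover $X=BN-P-\frac12\delta$ and $Z=\frac12(\gamma-\varepsilon-R+cN)$ are functions of $(u,y)$, and
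\begin{equation}\label{Y}
\begin{aligned}
X_y+X&=-\nu P,&\qquad X_u+Z-2BX&=\gamma+\nu cN,\\
Z_y+Z&=\gamma-\nu R,& Z_u-cX&=\nu cP .
\end{aligned}
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) is the chain rule, since $\Xi$ and $E$ are $J$-invariant by \eqref{20}.

For (b), the field $K=J\nabla z$ preserves $z$, $\nabla dz$ and, by \eqref{E1}, the trace-free part of $\Xi$. So it preserves the trace-free part of $z_uE$. At a given point choose $\phi=1$ and $\phi'=0$. There $z_u=0$, while $Kz_u=-cz\,Ku\ne0$. The trace-free part of $E$ therefore vanishes at that point.

In (c), Equation \eqref{mom} applies to every $z$ in (a). Its first line gives $E(\nabla y,\cdot)=\Xi(\nabla u,\cdot)$, which is the bracket formula. By \eqref{E2}, $Lz=-2e^y(\phi Z+\phi'X)$. Comparing the coefficients of $\phi$ and $\phi'$ in the second line of \eqref{mom} gives the rest.
\end{proof}

\begin{Proposition}\label{red}
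Under the hypotheses of Theorem \ref{A}, suppose that $du\wedge dy\not\equiv0$. Then on some open set $B$ is a real function of $u$, $\langle J\nabla u,\nabla y\rangle=0$, and $N,P,R,\gamma$ are functions of $(u,y)$. Furthermore
\begin{equation}\label{dgam}
d\gamma=\nu(cS\,du-T\,dy),
\end{equation}
where $S=\langle d\log\zeta,du\rangle$ and $T=\langle d\log\zeta,dy\rangle$ for a positive function $\zeta=\zeta_0+e^y\phi(u)$. Here $\zeta_0$ is a constant and $\phi\neq0$ is as in Lemma \ref{pot}(a).
\end{Proposition}

\begin{proof}
\emph{Step 1: $\p u\wedge\p y\not\equiv0$.} Otherwise $\p y=x\,\p u$, with $x$ not real. The common level sets of $u$ and $y$ are then complex hypersurfaces. So $u_{V\bar W}=0$ for $V,W\in\ker\p u$. Also $u_{Vj}=0$, by \eqref{20}. Since $\ker\p u$ has complex dimension at least two, restricting \eqref{cod} to it gives $V\gamma=0$. Let $e_1$ be a unit $(1,0)$ vector orthogonal to $\ker\p u$. Then \eqref{cod} gives $xy_{V\bar1}=cu_{V\bar1}$, while $y_{V\bar1}=xu_{V\bar1}$. As $x^2\ne c$, we get $u_{V\bar1}=0$. Hence $\mathrm{span}(\nabla u,J\nabla u)$ is parallel, contrary to irreducibility.

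From now on let $\V$ be the complex span of $\nabla u$ and $\nabla y$, and let $\W=\V^\perp\neq0$. Let $e_u,e_y\in\V^{1,0}$ be dual to $\p u,\p y$. For $W\in\W^{1,0}$, Equation \eqref{cod} gives
\begin{equation}\label{mixed}
\begin{aligned}
2\nu\,\Xi(W,\bar V)&=(W\gamma)\,g(e_y,\bar V)-(e_y\gamma)\,g(W,\bar V),\\
-2\nu c\,F(W,\bar V)&=(W\gamma)\,g(e_u,\bar V)-(e_u\gamma)\,g(W,\bar V).
\end{aligned}
\end{equation}

\emph{Step 2: either $d\gamma|_\W\equiv0$, or $m=3$ and $B\equiv0$.} For $m\ge4$, restrict \eqref{cod} to $\W$. For $m=3$, Equation \eqref{mixed} gives $u_jy_{W\bar j}=y_ju_{W\bar j}=0$ and $2\nu c\,u_ju_{W\bar j}=-W\gamma$. So \eqref{ric} reduces to $B\,W\gamma=0$.

\emph{Step 3: if $d\gamma|_\W\equiv0$, then $B$ is a real function of $u$.} By \eqref{mixed}, there are real functions $S$, $T$ with
\[
\nabla_W\nabla u=\tfrac12S\,W,\qquad\nabla_W\nabla y=\tfrac12T\,W\qquad(W\in\W),
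\]
and \eqref{dgam} holds. Thus $\gamma,S,T$ are functions of $(u,y)$. The Hermitian products of $\p u$ and $\p y$ are constant along $\W$.

Put $\Lambda=\frac12(Se_u+Te_y)$, and let $\pi$ be the $1$-form dual to $\Lambda+\bar\Lambda$. For a unit section $W$ of $\W^{1,0}$, the $\V$-component of $\nabla_{\bar W}W$ is $-\Lambda$. Hence that of $[W,\bar W]$ is $\Lambda-\bar\Lambda$, and
\begin{equation}\label{LL}
\Lambda\varphi=\bar\Lambda\varphi\quad\text{whenever $\varphi$ is constant along $\W$.}
\end{equation}
If $\varphi$ is a function of $(u,y)$, the tensor $\nabla d\varphi-(\Lambda\varphi)g$ annihilates $\W$. The symmetry $\nabla_V\varphi_{W\bar W}=\nabla_W\varphi_{V\bar W}$, for $V\in\V^{1,0}$, therefore reads
\begin{equation}\label{trans}
\nabla_{\bar\Lambda}\p\varphi=\p(\Lambda\varphi)+(\Lambda\varphi)\,\pi^{1,0}.
\end{equation}
Let $\Omega=\p u\wedge\p y$. By \eqref{20} and \eqref{trans},
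\[
\nabla_\Lambda\Omega=(BS-T)\,\Omega,\qquad
\nabla_{\bar\Lambda}\Omega=\big(\tfrac12(S_u+T_y)+g(\Lambda,\bar\Lambda)\big)\Omega .
\]
Since $\Lambda\log|\Omega|^2$ is real by \eqref{LL}, the product $BS$ is real.

We claim that $S\not\equiv0$. If $S\equiv T\equiv0$, then $\V$ is parallel, which is excluded. Suppose that $S\equiv0$ and $T\ne0$, and take $V=e_y=2\Lambda/T$. By \eqref{trans}, $u_{V\bar j}=0$. With $\chi=u_jy_{\bar j}$, Equation \eqref{20} gives
\[
V\bar\chi=-\bar\chi,\qquad V\chi=-\chi+u_jy_{V\bar j}.
\]
By \eqref{LL}, $V\chi=\bar V\chi=-\chi$, so $u_jy_{V\bar j}=0$. Now \eqref{ric} says that $\delta=-4\nu\chi$. But $V\delta=-2\delta$, so $\delta=0$, a contradiction.

Hence $B$ is real. Write $\p B=B_1\p u$. Then $B$ is constant along $\W$, and \eqref{LL} shows that $B_1$ is real. So $dB=B_1du$.

\emph{Step 4: $\langle J\nabla u,\nabla y\rangle\equiv0$.} By Steps 2 and 3, Lemma \ref{pot} applies in every case. If the claim fails, $E$ is a multiple of $g$. Then \eqref{cod} has the form
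\[
\p y\wedge\Xi(\cdot,\bar V)=\vartheta\wedge g(\cdot,\bar V)
\]
for a $(1,0)$-form $\vartheta$. Since $m\ge3$, wedging with $\p y$ shows that $\vartheta$ is a multiple of $\p y$. So $\ker\p y$ lies in an eigenspace of $\Xi$. Next take a nonzero $z$ from Lemma \ref{pot}(a) that vanishes at a given point. There the symmetry of $\nabla_kz_{i\bar j}$ in $i,k$ gives an identity of the same form with $\p u$ in place of $\p y$. So $\ker\p u$ also lies in an eigenspace.

These two kernels span $T^{1,0}M$ and meet nontrivially. Hence $\Xi$ is a multiple of $g$. Each $\nabla dz$ in Lemma \ref{pot}(a) is then a multiple of $g$, and the factor is constant because $\p\bar\p z$ is closed. Some nonconstant $z$ therefore has parallel gradient, contrary to irreducibility.

\emph{Step 5: $d\gamma|_\W\equiv0$.} Otherwise $\nu=2$ and $B=0$, and \eqref{Y} gives
\[
X_y-X=\delta,\qquad Z_u=-cX_y,\qquad X_u+Z_y-2Z=2\varepsilon .
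\]
Apply $(\p_y-1)\p_u$ to the last equation and use \eqref{src}. The result is $\delta_{uu}+4c\delta=0$. This is impossible, since $\delta$ is a nonzero combination of real exponentials in $u$.

\emph{Step 6: the function $\zeta$.} Let $z_1,z_2$ be a basis of the potentials in Lemma \ref{pot}(a). The fields $J\nabla z_i$ preserve $g$, $u$ and $y$, and together with $\W$ they span $\ker du\cap\ker dy$. So $N,P,R$ are functions of $(u,y)$.

We have $\langle\pi,du\rangle=S$ and $\langle\pi,dy\rangle=T$. As $S,T$ are real, $\pi=\pi_1dz_1+\pi_2dz_2$, and $\pi\neq0$ by Step 3. For $z=z_1,z_2$, Equation \eqref{trans} becomes
\[
d\langle\pi,dz\rangle=2\nabla dz(\Lambda+\bar\Lambda,\cdot)-\langle\pi,dz\rangle\,\pi .
\]
Since the potentials commute, $d\langle dz_i,dz\rangle=2\nabla dz(\nabla z_i,\cdot)$. It follows that $d\pi_i=-\pi_i\pi$. Thus $\pi$ is closed, say $\pi=d\log\zeta$, and the functions $\zeta\pi_i$ are constant. So $\zeta$ is affine in $z_1,z_2$.
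\end{proof}

\section{The associated differential equations}\label{de}

In this section and the next two we assume the conclusions of Proposition \ref{red}, and derive a contradiction. Put
\[
k=\phi'/\phi,\qquad q=k+B,\qquad p=e^y\phi/\zeta .
\]
Then
\begin{equation}\label{ST}
S=p(P+kN),\qquad T=p(R+kP),\qquad k'=-(k^2+2Bk+c).
\end{equation}

\begin{Lemma}\label{sys}
The following linear equations hold:
\begin{align}
P_y-BN_y&=\ell P+BN+\tfrac12\delta,\label{L1}\\
R_y-cN_y&=(2\nu-1)R+cN-\nu T+\varepsilon-\gamma,\label{L2}\\
P_u+cN_y&=T-G,\label{L3}\\
R_u+cP_y&=cS,\label{L4}\\
N_u+P_y&=2BN+2\ell P-\ell S+\delta,\label{L5}\\
G_y&=2\ell G-2B'N-2\beta\delta+(1-\ell)T+2\ell BS,\label{L6}\\
G_u&=2BG-2B'P-2BT+(1-\ell)cS.\label{L7}
\end{align}
So do the quadratic equations
\begin{align}
G(N_y+2N)&=NT+\ell PS,\label{Q1}\\
PG_y-GP_y&=PT-cNS,\label{Q2}
\end{align}
and their consequence
\begin{equation}\label{Q3}
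(\ell P+BN)(G-T)+(\ell BP+cN)S=2B'NP+\delta\big(\tfrac12G+2\beta P\big).
\end{equation}
\end{Lemma}

\begin{proof}
We use \eqref{src} and \eqref{dgam} throughout. Equations \eqref{L1} and \eqref{L2} are the left column of \eqref{Y}. Applying $\p_y+1$ to the right column gives \eqref{L3} and \eqref{L4}. Substituting \eqref{L4} in the equation for $Z_u$ gives \eqref{L5}. Substituting \eqref{L2}, \eqref{L3} and \eqref{L5} in the equation for $X_u$ gives \eqref{L6}. Equation \eqref{L7} follows from \eqref{L1} and \eqref{L3}--\eqref{L5}.

Applying $[\nabla u,\nabla y]=G\nabla u$ to $u$ and to $y$, we get
\[
NP_u+PP_y-PN_u-RN_y=GN,\qquad NR_u+PR_y-PP_u-RP_y=GP .
\]
Eliminating the $u$-derivatives and using \eqref{L1} yields \eqref{Q1} and \eqref{Q2}. For \eqref{Q3}, eliminate $G_y$, $P_y$ and $N_y$ from \eqref{Q2} by means of \eqref{L6}, \eqref{L1} and \eqref{Q1}.
\end{proof}

\section{The case $B^2=c$}\label{special}

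Here the linear equations suffice.

\begin{Proposition}\label{notc}
The identity $B^2\equiv c$ is impossible.
\end{Proposition}

\begin{proof}
Suppose $B=\pm\sqrt c$. Then $\beta\neq0$ and $q'=-q^2$. Put $b=\nu B$ and $D=\p_u+B\p_y$. Since $\alpha<\sqrt c<\alpha+1$, the functions $\tau^{-2}$ and $\sigma^{-2}$ are eigenfunctions of $D$ with distinct nonzero eigenvalues.

Let $O=P-BN$, and set
\[
H_1=O-S=(1-p)O-pqN,\qquad H_2=G-T+BS=(1-p)G-pqO .
\]
Lemma \ref{sys} gives
\begin{gather*}
O_y=\ell O+bN+\tfrac12\delta,\qquad DO=bS-H_2,\qquad DN=\ell H_1+bN+\tfrac12\delta,\\
G_y=\nu G+(\ell-1)H_2+bS-2\beta\delta,\qquad DG=b(G+H_2)-2B\beta\delta .
\end{gather*}
As $p_y=p(1-p)$ and $Dp=qp(1-p)$, it follows that
\begin{align}
DH_1&=p(b-\nu q)H_1-(1-p)H_2-\tfrac12pq\delta,\label{H1}\\
DH_2&=(2-p)bH_2+pqbH_1-2(1-p)B\beta\delta,\nonumber\\
\p_yH_2&=(2-p)\ell H_2+pbH_1-2(1-p)\beta\delta-\tfrac12pq\delta .\label{H2}
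\end{align}
In the identity $D(G_y)=(DG)_y$, the terms in $G$, $O$ and $H_2$ cancel. What remains is
\begin{equation}\label{H}
2b(\ell q-b)H_1=2\beta\,p^{-1}D\delta+(4B\beta-bq)\delta .
\end{equation}
Note that $\ell q-b\not\equiv0$.

Suppose that $\zeta_0\ne0$. Write $z=e^y\phi$, so that $p^{-1}=1+\zeta_0/z$, $Dz=qz$ and $D^2z=0$. By \eqref{H} and \eqref{H1}, $H_1$ and $H_2$ are rational in $e^y$, with poles of order at most three at $e^y=0$. By \eqref{H2}, $H_2$ has no term in $e^{-3y}$. Hence, by \eqref{H1}, $D$ annihilates the $e^{-3y}$ term of $H_1$. This term is a nonzero constant times $D\delta/(\ell Dz-bz)$. Therefore $D^3\delta=0$, and so $\delta=0$, a contradiction.

Suppose that $\zeta_0=0$, so that $p=1$. If $q\equiv0$, then $H_1=0$, and \eqref{H} gives $\delta_u=0$, which is false. Otherwise $q=1/(u-u_0)$. By \eqref{H}, $H_1$ is a sum over the nonzero exponential terms $\delta_1$ of $\delta$ of expressions $h(u)\delta_1$. Each $h$ is rational, with $h(u_0)=-1/(2\ell)$. Distinct exponentials are linearly independent over the rational functions, so each summand satisfies \eqref{H1} with $\delta_1$ in place of $\delta$. Taking residues at $u_0$ gives $h(u_0)=-1/(2\nu)$. This contradicts $\nu\ne\ell$.
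\end{proof}

\section{The case $B^2\neq c$}\label{general}

When $B^2\neq c$, Equations \eqref{L1}, \eqref{L2} and \eqref{L6} can be solved for $N_y,P_y,R_y$. Together with \eqref{L3}--\eqref{L5}, \eqref{dgam} and \eqref{src}, this expresses both partial derivatives of the vector $(N,P,R,\gamma,\delta,\varepsilon)$ linearly in that vector. The coefficients are analytic in $u$ and affine in $p$. For $u$ in a small real interval, the solution therefore continues analytically along any given path in the complex $y$-plane that avoids the zeros of $\zeta$. All the equations of Lemma \ref{sys} persist, and neither $N$ nor $NR-P^2$ vanishes identically. The continued functions need not be real.

At $\mathrm{Re}\,y=+\infty$ the coefficients are analytic in $e^{-y}$, and $p\to1$. The equation in $y$ thus has a regular singular point there. So the solution is a convergent series of terms
\[
C(u)\,e^{sy}y^j,
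\]
where $j$ is bounded and $s$ lies in finitely many sets $s_0-\mathbb N$. The exponents can be taken independent of $u$, because the equation in $u$ transports solutions by a matrix analytic in $(u,e^{-y})$.

Order the monomials $e^{sy}y^j$ lexicographically by $(\mathrm{Re}\,s,\mathrm{Im}\,s,j)$. Every nonzero series has a leading term, and leading terms multiply. So quotients of series have leading terms too. We use $O$, $o$, $\sim$ and limits in this formal sense, and call $s$ the \emph{exponent} of an expression with leading monomial $e^{sy}y^j$. If $H$ has leading term $C\mathfrak m$ and exponent $s$, then
\[
H_y=sC\mathfrak m+o(\mathfrak m),\qquad H_u=C'\mathfrak m+o(\mathfrak m).
\]

\begin{Lemma}\label{dom}
The functions $P,R,\delta$ are not all $O(N)$ at $+\infty$.
\end{Lemma}

\begin{proof}
Introduce
\[
x=\frac PN,\quad \rho=\frac RN-x^2,\quad w=x+k,\quad A=1+\frac{N_y}N,\quad U=\p_u+x\p_y,
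\]
and $v=G/N=\rho+x^2-2Bx+c$. Note that $\rho\not\equiv0$. Equations \eqref{Q1}, \eqref{Q2} and \eqref{L1} become
\begin{align}
(A+1)v&=p(\rho+\nu xw),\label{N1}\\
x(\rho_y-p\rho)&=(c-x^2)(w_y-pw)+\rho w_y,\label{N2}\\
x_y&=\nu x-A(x-B)+\delta/(2N).\label{N3}
\end{align}
Combining these with \eqref{L3}--\eqref{L5} gives
\[
UN/N=x_y+2(A-1)(x-B)-\ell pw,\qquad U(N\rho)=N\rho\,x_y,
\]
and
\begin{equation}\label{N4}
\begin{aligned}
Ux&=v+(A-1)\rho,\\
Uw&=w\big(2(x-B)-w\big)+A\rho,\\
U\rho&=\rho\big(\ell pw-2(A-1)(x-B)\big).
\end{aligned}
\end{equation}

Suppose that the lemma fails. Then $x,\rho,w,v,A$ have limits $x_0,\rho_0,w_0,v_0,A_0$, and $A_0$ is constant. Let $\mathfrak m=O(1)$ be the largest monomial that occurs in $w$ or $\rho$, and let $w_*,\rho_*$ be its coefficients. Its exponent is not $1$, so \eqref{N2} gives
\[
x_0\rho_*=(c-x_0^2)w_* .
\]
If $x_0\equiv0$, then $w_*=0$. Hence $w_0=0$ and $k\equiv0$, contrary to \eqref{ST}. Thus $x_0\ne0$, $w_*\neq0$, and $\rho/w$ has the limit $h=(c-x_0^2)/x_0$.

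We compute $h'$ as the limit of $U(\rho/w)$. By \eqref{N4} and \eqref{N1},
\begin{align*}
h'&=h\big(\nu w_0-2A_0(x_0-B)-A_0h\big)
=\frac h{x_0}\big(\nu x_0w_0-A_0(v_0-\rho_0)\big)\\
&=\frac h{x_0}\big(v_0+(A_0-1)\rho_0\big)=\Big(\frac c{x_0^2}-1\Big)x_0' .
\end{align*}
Direct differentiation gives $h'=-(c/x_0^2+1)x_0'$. Hence
\begin{equation}\label{x0}
x_0'=v_0+(A_0-1)\rho_0=0 .
\end{equation}

Suppose $w_0=0$. Then $\rho_0=v_0=0$, $x_0=-k$ and $2(x_0-B)=-h$. So $v=\rho-hw+w^2=o(w)$. Equation \eqref{N1} now gives $h+\nu x_0=0$, that is, $c+\ell k^2=0$. This is impossible, as $k$ is real and $c>0$.

So $w_0\ne0$. By \eqref{N1} and \eqref{x0}, $A_0^2h=-\nu x_0$. Together with $v_0-\rho_0=-A_0\rho_0$, this gives
\begin{equation}\label{two}
c=x_0^2\Big(1-\frac\nu{A_0^2}\Big),\qquad 2(x_0-B)=\frac{\nu w_0}{A_0}+\frac{\nu x_0}{A_0^2}.
\end{equation}
If $A_0=-1$, the second equation reads $2(x_0-B)=-\nu k$, so $x_0$ is real. The first reads $c+\ell x_0^2=0$, a contradiction.

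If $A_0\ne-1$, the exponent of $N$ is not $-2$, so $\delta=o(N)$. Then \eqref{N3} gives $x_0-B=\nu x_0/A_0$, and \eqref{two} gives $w_0=(2-1/A_0)x_0$. This is constant, so the equation for $Uw$ yields $2A_0=\nu+1$. Consequently
\[
B^2=x_0^2\,\frac{(A_0-\nu)^2}{A_0^2}=x_0^2\,\frac{A_0^2-\nu}{A_0^2}=c,
\]
which has been excluded.
\end{proof}

\begin{Lemma}\label{ricc}
We have $\zeta_0\ne0$ and $B'=c-B^2$.
\end{Lemma}

\begin{proof}
By \eqref{ST}, Equations \eqref{Q1}, \eqref{Q2} and \eqref{L3} can be written as
\begin{align}
G\big(N_y+(2-p)N\big)&=p\big(\ell P^2+(2B+\nu k)PN-cN^2\big),\label{R1}\\
P(G_y-pG)-GP_y&=p\big((2B+k)P^2-2cPN-ckN^2\big),\label{R2}\\
P_u+cN_y=T-G&=(p-1)G+p\big((2B+k)P-cN\big).\label{R3}
\end{align}
By Lemma \ref{dom}, the largest monomial occurring in $N,P,R,\delta$ does not occur in $N$. By \eqref{R1} it does not occur in $P$, and by \eqref{L1} not in $\delta$. Thus $N,P,\delta=o(G)$ and $G\sim R\sim T$. By \eqref{L6}, $G$ has exponent $\nu$. By \eqref{L4}, its leading coefficient is constant.

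Let $\mathfrak n$ be the largest monomial occurring in $N$ or $P$. Dividing \eqref{R1} and \eqref{R2} by $G$, we find
\begin{equation}\label{R4}
N_y+(2-p)N=O(\mathfrak n^2/G),\qquad P_y-(\ell+o(1))P=O(\mathfrak n^2/G).
\end{equation}
The right-hand sides are $o(\mathfrak n)$. So either $\mathfrak n$ has exponent $-1$ and $P=o(N)$, or it has exponent $\ell$ and $N=o(P)$.

Consider the first case. By \eqref{R3}, $(p-1)G=O(\mathfrak n)$. If $\zeta_0\ne0$, the left-hand side has exponent $\ell$. So $\zeta_0=0$ and $p=1$. Now \eqref{R4} shows that $N_y+N$, $P$ and $P_y$ are $O(\mathfrak n^2/G)$. By \eqref{L1}, so is $\delta$. This is absurd, since $\mathfrak n^2/G$ has exponent $-2-\nu$.

Hence the second case holds, and \eqref{R1} gives $N_y+(2-p)N\sim\ell P^2/G$. The exponent of $P^2/G$ is $\ell-1\geq0$. So the exponent of $N$ is not $-1$, and it follows that $N\sim P^2/G$. Dividing \eqref{Q3} by $P^2$ gives $(T-G)/P\to B$. By \eqref{R3},
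\[
P_u/P\to B,\qquad (1-p)G/P\to q .
\]
If $\zeta_0=0$, then $q=0$, and \eqref{Q3} reduces to
\[
(\ell-1)B'NP=\delta\big(\tfrac12G+2\beta P\big).
\]
The left-hand side is zero or has exponent $2\ell-1$. The right-hand side is nonzero with exponent $\ell-1$. Hence $\zeta_0\ne0$, and $1-p\sim\zeta_0e^{-y}/\phi$.

If $q\not\equiv0$, the logarithmic $u$-derivative of the limit $(1-p)G/P\to q$ gives $q'/q=-k-B$. So $q'=-q^2$ in any case. Since \eqref{ST} says that $q'+q^2=B'+B^2-c$, the lemma follows.
\end{proof}

\begin{Proposition}\label{none}
Under the hypotheses of Theorem \ref{A}, $du\wedge dy\equiv0$.
\end{Proposition}

\begin{proof}
Suppose not. By Propositions \ref{red} and \ref{notc} and Lemma \ref{ricc}, we have $\zeta_0\ne0$ and $B'=c-B^2\ne0$. We now expand at $\mathrm{Re}\,y=-\infty$, where $p=O(e^y)$, and order monomials by $(-\mathrm{Re}\,s,\mathrm{Im}\,s,j)$. Let a star denote the coefficient of the largest monomial $e^{sy}y^j$ occurring in $N,P,R,\delta$. Then $\mathrm{Re}\,s\le-2$ and $S_*=T_*=0$.

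If $N_*=0$, then \eqref{L1} and \eqref{L5} give $P_*=\delta_*=0$, and \eqref{L3} gives $R_*=0$. So $N_*\ne0$. If $G_*=0$, then \eqref{L7} gives $P_*=0$, and \eqref{L3} gives $N_*=0$. So $G_*\ne0$.

Now \eqref{Q1} shows that $N_y/N+2=O(e^y)$. Thus $s=-2$, $j=0$ and $\delta_*=e^{2y}\delta$. Equations \eqref{L1} and \eqref{L3}--\eqref{L5} become $\delta_*=2BN_*-2mP_*$ and
\[
N_*'=4BN_*-2P_*,\qquad P_*'=cN_*+2BP_*-R_*,\qquad R_*'=2cP_* .
\]
Write $B=\psi'/\psi$, so that $\psi''=c\psi$. The first three derivatives of $N_*/\psi^2$ are
\[
-2(P_*-BN_*)/\psi^2,\qquad 2(R_*-2BP_*+B^2N_*)/\psi^2,\qquad 0 .
\]
Hence $\delta_*$ is a combination of $1$ and $e^{\pm2\sqrt c\,u}$ with polynomial coefficients. But
\[
\delta_*=\mu e^{-2(\alpha+1)u}-\lambda e^{-2\alpha u},
\]
and $0<\alpha<\sqrt c<\alpha+1$. Therefore $\lambda=\mu=0$, contrary to hypothesis.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{final}

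Proposition \ref{none} gives $df\wedge d\tau=0$, and Proposition \ref{skr} then gives an SKR pair $(g,z)$. We use the local classification of SKR pairs \cite[Theorem 18.1]{dm}. It says that near a point where $dz\ne0$, either $g$ is a product or, after an affine change of $z$,
\[
g=z\,g_0+dz^2/Q(z)+Q(z)\,\theta^2 .
\]
Here $g_0$ is K\"ahler with K\"ahler form $d\theta$, and $g_0$ is Einstein if $m\ge3$. In our situation it is Einstein also when $m=2$, because the eigenvalues of $\ri$ are functions of $z$. Let $\kappa$ be its Einstein constant.

For such a metric, $\Delta z=Q'+\nu Q/z$. The horizontal and vertical eigenvalues of $\nabla dz$ are $Q/(2z)$ and $Q'/2$. Those of $\ri$ are $(2\kappa-\Delta z)/(2z)$ and $-(\Delta z)'/2$. Put
\[
Y=Q'+\nu Q/z-2\nu y'Q,\qquad \gamma=(2\kappa-Y)/(2z).
\]
Then \eqref{E1} and \eqref{E2} are equivalent to the second order system
\begin{equation}\label{ode}
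y''=cu'^2-y'^2,\qquad Qu''=\delta-u'Y,\qquad Y'=-2\gamma-2\nu y''Q
\end{equation}
for $(y,u,Q)$, together with the constraint
\begin{equation}\label{constraint}
\Psi:=y'Y+y''Q+\gamma-\varepsilon=0 .
\end{equation}
This proves (i)--(iii) and their converse.

Along solutions of \eqref{ode} one has $\Psi'=-2y'\Psi$, so the constraint need only be imposed at one point. At that point, prescribe $y,y',u,u',u'',Q,Y$ arbitrarily, with $u'\neq0$ and $Q>0$. The second equation of \eqref{ode} and the constraint then fix $\delta$ and $\varepsilon$ there, and hence $\lambda$ and $\mu$. The value of
\[
\beta=u''/u'^2+2y'/u'+2\alpha+1
\]
can therefore be made nonzero. By \eqref{beta}, $\tau$ is then not a Killing potential, and $\sigma=f\tau$ is not affine in $\tau$. This completes the proof of Theorem \ref{A}.

For Theorem \ref{B} we use a theorem of Case \cite{ca}: a complete quasi-Einstein metric with $\lambda=\mu=0$ is Ricci-flat. In that case $\wht\nabla df=0$, so the positive function $f$ is constant. Thus $(\lambda,\mu)\ne(0,0)$ for every complete nontrivial pair. By Nomizu's theorem \cite{no}, a local Killing field on a simply connected analytic Riemannian manifold extends globally. Apply this to $J\nabla z$ on the universal cover. By analyticity the extension preserves $\omega$, and its potential satisfies the SKR condition. \qed

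\appendix

\section{The case $\lambda=\mu=0$}\label{zero}

Let $m\ge3$. Take flat surfaces $g_1,\dots,g_\nu$, and let $d\theta$ be the sum of their area forms. For distinct positive constants $c_i$ and $z>0$, consider the K\"ahler metric
\[
g=\sum_i(z+c_i)g_i+\frac{dz^2}Q+Q\theta^2,\qquad Q=\frac{e^{2\nu z}}{\prod_i(z+c_i)} .
\]
Its Ricci form is $-i\p\bar\p\log\big(Q\prod(z+c_i)\big)$, and $z$ is a Killing potential. Hence $\ri+2\nu\nabla dz=0$ and $\Delta z=2\nu Q$. So \eqref{E1} and \eqref{E2} hold, for any $a>0$, with $y=z$, $u=z/\sqrt c$ and $\gamma=\lambda=\mu=0$.

The eigenvalues $Q/(2(z+c_i))$ and $Q'/2$ of $\nabla dz$ are distinct and nonzero on a dense open set. Thus $\ri$ has $m\ge3$ distinct eigenvalues, and $g$ belongs to no SKR pair. In a local K\"ahler product decomposition, the Ricci eigenvector $\nabla z$ would be tangent to one factor. That factor would contain the image of $\nabla dz$, which is the whole tangent space. So $g$ is locally irreducible.

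\section{Proof of Theorem \ref{C}}

Here $\nu=1$, $\ell=0$, $\beta=0$ and $B=-(a+1)/2$. Both $\tau$ and $\sigma$ are Killing potentials, and $\sigma\tau=e^{2(y-Bu)}$. If $du\wedge dy\equiv0$, Proposition \ref{skr} and Section \ref{final} apply. So assume $du\wedge dy\ne0$.

If $\langle J\nabla u,\nabla y\rangle\ne0$, then $E$ is a multiple of $g$ by Lemma \ref{pot}(b). Since $E$ and $\wht\nabla df/f$ have the same trace-free part, $\wht g$ is Einstein and is locally a warped product over an interval. In dimension four, it therefore has constant curvature. But a conformally flat K\"ahler surface is a local product of Riemann surfaces \cite{ta}. Hence $\langle J\nabla u,\nabla y\rangle=0$, and $g$ is locally toric with moment map $(\tau,\sigma)$.

Define $S$ and $T$ by \eqref{dgam}. The proof of Lemma \ref{sys} then applies unchanged. By \eqref{L6}, $G_y=T$. So \eqref{Q1} gives $(G/N)_y=2G/N$, and \eqref{Q2} gives $cNS=GP_y$. With \eqref{L7}, \eqref{L5} and \eqref{L1}, the latter yields $(G/N)_u=-2BG/N$. Thus
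\[
G=-C\sigma\tau N
\]
for a constant $C$.

Note that $G=\langle d\log\tau,d\log\sigma\rangle$. If $C=0$, then $\nabla d\tau(\nabla\sigma,\cdot)=\frac12d\langle d\tau,d\sigma\rangle=0$, and $\mathrm{span}(\nabla\tau,J\nabla\tau)$ is parallel. So $C\ne0$, and we rescale $f$ to make $C=\pm1$. We have
\begin{equation}\label{orth}
0<|dy-B\,du|^2=G+\tfrac14N=\tfrac14(1-4C\sigma\tau)N .
\end{equation}
Hence there are real functions $\xi>\eta$ with $\xi+\eta=1/\tau$ and $\xi\eta=Cf$. With $t=(\xi-\eta)/(\xi+\eta)$, we have $t^2=1-4C\sigma\tau$ and
\[
du=\frac{d\xi}\xi+\frac{d\eta}\eta,\qquad dy-B\,du=-\frac t2\Big(\frac{d\xi}\xi-\frac{d\eta}\eta\Big).
\]
So \eqref{orth} says that $\langle d\xi,d\eta\rangle=0$.

Put $\cX=t|d\xi/\xi|^2$ and $\cY=t|d\eta/\eta|^2$. Then $N=(\cX+\cY)/t$ and $O:=P-BN=(\cY-\cX)/2$. Also
\[
D:=\p_u+B\p_y=\tfrac12(\xi\p_\xi+\eta\p_\eta),\qquad \p_y=(\eta\p_\eta-\xi\p_\xi)/t .
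\]
Equations \eqref{L1}, \eqref{L5} and \eqref{L3} amount to
\[
DN=O_y,\qquad (G+\tfrac14N)_y=DO+G,\qquad DN=BN+\tfrac12\delta .
\]
The first two say that $\eta\cX_\eta+\xi\cY_\xi=0$ and $\eta\cX_\eta-\xi\cY_\xi=0$. Hence $\cX=\cX(\xi)$ and $\cY=\cY(\eta)$. The third then separates into \eqref{XY}. In angle coordinates conjugate to $-\tau$ and $C\sigma$, the metric takes the form \eqref{klemm}.

Conversely, for arbitrary $\cX$ and $\cY$, the metric $g$ in \eqref{klemm} is K\"ahler, with commuting Killing potentials $\tau$ and $\sigma$. It is an ambitoric metric of hyperbolic type \cite{acg}. On functions of $(\xi,\eta)$,
\[
tL=(\xi\p_\xi+a+1)\,\cX\,\xi\p_\xi+(\eta\p_\eta+a+1)\,\cY\,\eta\p_\eta .
\]
So \eqref{XY} gives $Lu=\delta$. Define $\gamma$ by \eqref{E2}. The tensor $\ri+2\Xi-\gamma g$ is $J$-invariant. It annihilates $\nabla\tau$ exactly when the second line of \eqref{mom} holds for $z=\tau$, that is, when
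\[
d\big(\tau^{-2}L\tau-\tfrac23\lambda\tau^{-3}\big)=a\tau^{-1}\big(|d\log\tau|^2\,d\log\tau-G\,d\log\sigma\big).
\]
The function differentiated on the left is
\[
\xi\cX-\eta\cY+\tfrac13\lambda(\xi^3+\eta^3)-\kappa(\xi+\eta)-\mu(\xi^{-1}+\eta^{-1}),
\]
and both sides equal $a(\cY\,d\eta-\cX\,d\xi)$. The corresponding identity for $\sigma$ follows from the substitution
\[
(\xi,\eta,\cX,\cY,a,\lambda,\mu)\mapsto(\xi^{-1},\eta^{-1},-\cX,-\cY,-a-2,\mu,\lambda),
\]
which preserves \eqref{XY} and interchanges $\tau$ and $\pm\sigma$. Hence \eqref{E1} holds.

Finally, suppose that $g$ is a local product. Then $\tau$ and $\sigma$ are sums of functions on the two factors. (If $g$ is flat, choose the factors so as to diagonalize the two commuting Hessians.) Their Poisson brackets on the factors are opposite constants. If these vanish, the span of $\tau$ and $\sigma$ has a basis consisting of one function on each factor. If not, both factors are flat and both gradients are parallel.

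In either case the span has a basis $(a_i+b_i\xi\eta)/(\xi+\eta)$, $i=1,2$, with orthogonal gradients. With $\Pi(s)=(b_1s^2-a_1)(b_2s^2-a_2)$, orthogonality reads
\[
\xi^2\cX\,\Pi(\eta)+\eta^2\cY\,\Pi(\xi)=0 .
\]
So $\xi^2\cX$ and $-\eta^2\cY$ are the same constant multiple of $\Pi$. \qed

\end{document}
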